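\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tN}{\widetilde N}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sampled signals and uniqueness for the It\^o signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
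\maketitle

\begin{abstract}
We solve the uniqueness problem for the It\^o signature, the sequence of iterated It\^o integrals of a signal at a single terminal time. The result is pathwise. It covers all semimartingales, with arbitrary jumps, and all limits of discrete data streams with bounded rough path norm and bounded sums of squares. No time or quadratic variation coordinate is added to the signal. We prove that the It\^o signature always determines the Stratonovich signature, and that it determines the evolution of the quadratic variation and the jumps up to rearrangement along straight lines. In particular, a semimartingale with strictly increasing quadratic variation which never moves along a line is determined by its It\^o signature up to a time change. This is the counterpart for It\^o calculus of the Hambly--Lyons theorem. The proof represents the inverse of the It\^o signature as the expected signature of a random geometric rough path.
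\end{abstract}

\section{Streams of data and their iterated sums}

A stream of data with increments $z_1,\dots,z_n\in\RR^d$ can be summarized by its iterated sums,
\begin{equation}\label{e-sums}
I(z)=(1+z_1)\otimes\cdots\otimes(1+z_n)=1+\sum_{k\ge1}\ \sum_{i_1<\dots<i_k}z_{i_1}\otimes\cdots\otimes z_{i_k}.
\end{equation}
If the stream comes from sampling a semimartingale $X$ more and more finely, these sums converge to the \emph{It\^o signature}
\begin{equation}\label{e-ito}
I(X)=1+\sum_{k\ge1}\int_{0<t_1<\dots<t_k\le1}dX_{t_1}\otimes\cdots\otimes dX_{t_k}.
\end{equation}
Flint, Hambly and Lyons \cite{FHL} showed how It\^o integrals arise from discrete data in a pathwise manner. The lead-lag, or Hoff, interpolations of a continuous semimartingale converge to a rough path built from its Stratonovich lift and its quadratic variation, and It\^o integrals are continuous functions of this limit. They proposed describing data, whether or not it comes from a semimartingale, by signatures.

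Such a description is justified by knowing what the signature forgets. For geometric signatures the answer is the theorem of Hambly and Lyons \cite{HL}, extended to rough paths in \cite{BGLY}: only the parameterization and the tree-like pieces are lost. That theorem does not apply to (\ref{e-sums}) or (\ref{e-ito}), which do not satisfy the shuffle identity. Its conclusion also fails for them. When $d=1$, the It\^o signature records only the total increment, the total continuous quadratic variation and the unordered list of jumps.

This paper shows that the one-dimensional loss is the only new one. Our first main result (Theorem \ref{t-unique}) is a necessary and sufficient condition for two signals to have the same It\^o signature. The second (Theorem \ref{t-recover}) recovers the trajectory. We begin by defining the class of signals.

\section{Defining It\^o paths}

Put $V=\RR^d$. Products are taken in the algebra $T((V))$ of tensor series, and we usually omit $\otimes$. Write
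\[
\Ad(g)y=gyg^{-1},\qquad \Ee(z)=(1+z)e^{-z}.
\]

\begin{Definition}\label{d-ito}
An \emph{It\^o path} $X$ consists of the following deterministic data on $[0,1]$:
\begin{enumerate}
\item a continuous weakly geometric $p$-rough path $\bx$ over $V$, for some $p\ge2$, whose signature over $[0,t]$ we denote by $\Gamma_t$;
\item a continuous path $Q$ of symmetric $2$-tensors, with $Q_0=0$ and positive semidefinite increments;
\item finitely or countably many \emph{jumps} $\Delta_j\in V\setminus\{0\}$, attached to distinct times $t_j\in(0,1)$, with $\sum_j|\Delta_j|^2<\infty$.
\end{enumerate}
Its \emph{bracket} is $[X]_t=Q_t+\sum_{t_j\le t}\Delta_j\otimes\Delta_j$. Set $U_j=\Ad(\Gamma_{t_j})\Delta_j$, and let $N$ solve the Stieltjes equation
\begin{equation}\label{e-N}
dN_t=N_{t-}\,dH_t,\quad N_0=1,\qquad
H_t=-\frac12\int_0^t\Ad(\Gamma_s)\,dQ_s+\sum_{t_j\le t}\big(\Ee(U_j)-1\big).
\end{equation}
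The \emph{It\^o signature} of $X$ is $I(X)=N_1\Gamma_1$.
\end{Definition}

For a finite stream, take $\bx$ to be the piecewise linear interpolation, take $Q=0$, and attach each nonzero $z_i$ to the midpoint of its segment. Since $\Ee(z)e^z=1+z$, we obtain (\ref{e-sums}). For a semimartingale, join the jumps by straight segments in the same way, take $\bx$ to be the Stratonovich (Marcus) lift, and take $Q=[X]^c$. This gives (\ref{e-ito}) by Proposition \ref{p-semi}. For a continuous semimartingale, $(\bx,Q)$ is precisely the data in the limiting Hoff process of \cite{FHL}.

When $d=1$, the It\^o signatures are the series
\begin{equation}\label{e-LP}
e^{mz-\tau z^2/2}\prod_j\Ee(x_jz),\qquad \tau\ge0,\quad \sum_jx_j^2<\infty .
\end{equation}
These form the normalized Laguerre--P\'olya class, the closure of the real-rooted polynomials with constant term $1$. Proposition \ref{p-closure} gives the corresponding description in all dimensions. Theorem \ref{t-unique} may thus also be read as a unique factorization theorem for a noncommutative Laguerre--P\'olya class.

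The question has a financial meaning. If $X$ is a price process, each coordinate of $I(X)$ is the final gain of a self-financing strategy whose position in one asset is the running gain of a strategy from the previous level. We are asking what these final gains reveal about the price history. Equivalently, we are asking what the terminal values of all linear It\^o equations reveal about their driver.

Uniqueness for geometric signatures goes back to Chen \cite{Chen}. Besides \cite{HL,BGLY}, there are almost sure versions for the Stratonovich signature of Brownian motion \cite{LQ}, of diffusions \cite{GQ} and of Gaussian processes \cite{BG}. The sums (\ref{e-sums}) are used as features in \cite{KO}. Recent work on the It\^o signature obtains injectivity by enlarging the signal with a time coordinate, and sometimes with the bracket as well \cite{CKP,GWZ}. The iterated-sums signature of \cite{DET} and the branched signature treated in \cite{BC} also contain the bracket as additional coordinates. We know of no earlier uniqueness theorem for (\ref{e-ito}) itself, even for planar Brownian motion.

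Our proof has two parts. The first starts from Schoenberg's observation \cite{Sch} that the reciprocal of (\ref{e-LP}) is the Laplace transform of a sum of independent Gaussian and exponential variables. We show that $I(X)^{-1}$ is likewise the expected inverse signature of a random perturbation of $\bx$. The idea of relating It\^o calculus to averages of noisy Stratonovich paths is due to Lyons and Yang \cite{LY}, who use it over short intervals for continuous signals. Combining the exact identity with \cite{CL} and \cite{BGLY}, we locate the jumps by studying the straight segments of the random reduced path. The second part is algebraic. A scalar shift of the generators of $T((V))$ turns the continuous bracket into a large drift, from which we read off the remaining data one degree at a time.

\subsection*{Outline and notation of the paper}

Section \ref{s-rough} collects the rough path theory that we need. The main results are in Sections \ref{s-main} and \ref{s-recover}. The two parts of the proof are carried out in Sections \ref{s-random} and \ref{s-drift}.

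\begin{Notation}
We write $\pi_k$ for the projection onto $V^{\otimes k}$, and $\Oo_k$ for the ideal of series that vanish in all degrees below $k$. Symmetric $2$-tensors are identified with matrices. Limits, expectations and bounds for series are meant degree by degree. A series $b$ is \emph{entire} if $\|b\|_R=\sum_kR^k|\pi_kb|$ is finite for every $R$. For an interval $K\subset[0,1]$, possibly a single point, $N_K$ is the terminal value of (\ref{e-N}) with $dH$ restricted to $K$. The subscripts ${<}K$ and ${>}K$ refer to the times before and after $K$. Objects belonging to a second path $X'$ carry a prime.
\end{Notation}

\section{Rough path background}\label{s-rough}

\subsection{The tree of signatures}

We refer to \cite{FV} for the general theory. Fix $p$ and let $\Gg$ be the group of signatures of weakly geometric $p$-rough paths; it grows with $p$. Its elements are group-like and entire. A \emph{signature path} is a path $t\mapsto g\Gamma_t$, where $g\in\Gg$ and $\Gamma$ is the running signature of such a rough path. By factorial decay, signature paths and their inverses are continuous in each norm $\|\cdot\|_R$. Hence (\ref{e-N}) can be solved in each of these norms, and $N_t$ and $I(X)$ are entire. In each degree $N_t$ is a finite sum of iterated Stieltjes integrals, so it is stable under uniform convergence of $H$ with bounded total variation.

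We use two published theorems.

\begin{Theorem}[{\cite[Section 4]{BGLY}}]\label{t-tree}
There is a metric which makes $\Gg$ an $\RR$-tree. Signature paths are continuous in this metric, and the arc $[g,g']$ joining two distinct points is the trace of an injective signature path.
\end{Theorem}

\begin{Theorem}[{\cite[Section 4]{CL}}]\label{t-CL}
The law of a random entire group-like series $g$ is determined by the matrices $\EE\,M(g)$, where $M$ ranges over the linear maps from $V$ to anti-Hermitian matrices of any size, extended multiplicatively.
\end{Theorem}

If $v\in V\setminus\{0\}$ and $b\in V^{\otimes k}$ satisfy $vb=bv$, then $b$ is a multiple of $v^k$. It follows that
\begin{equation}\label{e-central}
\begin{gathered}
\text{a Lie series commuting with $v$ lies in $\RR v$,}\\
\text{and a group-like series commuting with $v$ lies in $\exp(\RR v)$.}
\end{gathered}
\end{equation}
A \emph{line} with direction $v$, where $|v|=1$, is a coset $L=g\exp(\RR v)\subset\Gg$. Its \emph{generator} is $u_L=\Ad(g)v$. Both $v$ and $u_L$ are defined up to a common sign, and $u_L$ determines $L$ by (\ref{e-central}). Two lines with two common points coincide.

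A line is convex in the tree, and it is closed because $\pi_1$ is bounded on arcs. Let $P_L$ be the nearest point projection onto $L$. It is continuous, and $P_{gL}(gg')=gP_L(g')$ since left translation preserves arcs. An arc \emph{crosses} $L$ if it meets $L$ in more than one point. As in any $\RR$-tree, $[g,g']$ crosses $L$ exactly when $P_L(g)\ne P_L(g')$, and the intersection is then $[P_L(g),P_L(g')]$.

An arc crosses at most countably many lines, and these can be listed by Borel functions of its endpoints. Indeed, $\Gg$ is $\sigma$-compact in the product topology. The relation $m\in[g,g']$ says that some injective (or constant) signature path from $g$ to $g'$ visits $m$, and its negation says that some signature path from $g$ to $g'$ avoids $m$. Both are analytic, so both are Borel. Parameterize lines by $v$ and by their unique point whose first level is orthogonal to $v$. Crossing can be tested at rational points of the line, so it is a Borel relation, and the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec} applies.

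\subsection{Semimartingales and limits of streams}

\begin{Proposition}\label{p-semi}
Almost every sample path of a c\`adl\`ag semimartingale defines an It\^o path, whose It\^o signature is (\ref{e-ito}).
\end{Proposition}
\begin{proof}
By \cite[Section 4]{CF}, the Marcus lift, with its jumps joined by segments, is almost surely a weakly geometric $p$-rough path for $p>2$, and the equations that it drives are the Marcus equations. At the original times we therefore have
\[
d\Gamma=\Gamma_-\big(dX+\tfrac12dQ+e^{\Delta X}-1-\Delta X\big),\qquad
dN=N_-\Ad(\Gamma_-)\big(-\tfrac12dQ+\Ee(\Delta X)-1\big).
\]
The product rule and $\Ee(z)e^z=1+z$ give $d(N\Gamma)=N_-\Gamma_-\,dX$. This equation defines (\ref{e-ito}).
\end{proof}

The next result is not needed later. It shows that Definition \ref{d-ito} describes exactly the limits of sampled signals.

\begin{Proposition}\label{p-closure}
Let $p\ge2$. A series is the It\^o signature of an It\^o path with this value of $p$ if and only if it is a limit of series $I(z^n)$, where the finite streams $z^n$ have bounded $\sum_i|z_i^n|^2$ and their piecewise linear interpolations have bounded $p$-variation rough path norm.
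\end{Proposition}
\begin{proof}
Given such streams, let $\theta_i^n(t)$ be the fraction of the $i$th step completed by time $t$, and put $B^n_t=\sum_i\theta^n_i(t)\,z_i^n\otimes z_i^n$. Reparameterize so that the lifted interpolations are uniformly $1/p$-H\"older and the $B^n$ are uniformly Lipschitz. Along a subsequence, $\Gamma^n\to\Gamma$ and $B^n\to B$ uniformly, while for every $j$ the $j$th largest step converges to a vector $\Delta_j$ and its time interval to an interval $K_j$. Keep the indices with $\Delta_j\ne0$. The $K_j$ have disjoint nonempty interiors. On $K_j$ the path $\Gamma$ follows a line parallel to $\Delta_j$, and $B$ increases by $\Delta_j\otimes\Delta_j$. Now $N_1^n$ is the product integral of the continuous path
\[
-\frac12\int_0^t\Ad(\Gamma^n)\,dB^n+\sum_i\theta_i^n(t)\Big(\log\Ee(U_i^n)+\frac12(U_i^n)^2\Big).
\]
The summands are $O(|z_i^n|^3)$, so the steps beyond the $j$th largest contribute $O(j^{-1/2})$ uniformly in $n$. We may therefore pass to the limit. We obtain $I(X)$, where $dQ$ is $dB$ restricted to the complement of $\bigcup K_j$ and $\Delta_j$ is attached to the midpoint of $K_j$.

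Conversely, let $X$ be given. Discard all but finitely many jumps. On each interval of a fine partition, write the increment of $Q$ as $\sum_{k\le d}y_k\otimes y_k$ and replace it by jumps $y_k$. Replace $\bx$ by piecewise linear paths converging uniformly with bounded $p$-variation \cite[Section 8.2]{FV}. These operations change $I(X)$ arbitrarily little. They leave a finite product of factors $e^y$ and $(1+\Delta)e^{-\Delta}$, in which we approximate each exponential $e^y$ by $(1+y/n)^n$. The added excursions $\Delta,-\Delta$ keep the $p$-variation bounded, since $\sum|\Delta|^p\le(\sum|\Delta|^2)^{p/2}$.
\end{proof}

\section{Uniqueness for the It\^o signature}\label{s-main}

\subsection{Parameterization by the bracket}

To compare two It\^o paths we run each on the clock supplied by its bracket. Let $\rho=\tr d[X]$, let $T=\rho[0,1]$ and write $d[X]_t=a_t\,\rho(dt)$. For $0\le r<T$ put
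\[
s(r)=\inf\{s:\rho[0,s]>r\},\qquad \Gamma(r)=\Gamma_{s(r)},\qquad a(r)=a_{s(r)}.
\]
Arguments in parentheses will refer to this clock. The jump $\Delta_j$ occupies the half-open clock interval $I_j=s^{-1}(t_j)$, of length $|\Delta_j|^2$. Put $C=[0,T)\setminus\bigcup_jI_j$.

\begin{Definition}
The \emph{developed bracket} of $X$ is the family of linear maps $u(r)$, from $V$ to the Lie series, given for almost every $r$ by
\[
u(r)h=\Ad(\Gamma(r))\big(a(r)h\big).
\]
A \emph{block} is a maximal nonempty interval $[b,c)$ on which $u$ is almost everywhere equal to one map of rank one.
\end{Definition}

By (\ref{e-central}), knowing $u(r)$ is the same as knowing $a(r)$ together with
\begin{itemize}
\item the point $\Gamma(r)$, if $a(r)$ has rank at least two;
\item the line $\Gamma(r)\exp(\RR v)$, if $a(r)=v\otimes v$.
\end{itemize}
Thus a block is a maximal period during which all of the bracket is produced on a single line, in the direction of that line. Every $I_j$ lies in a block, and we say that this block \emph{carries} $\Delta_j$.

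In the new clock (\ref{e-N}) reads $dN(r)=N(r-)\,dH(r)$, with $N(T)=N_1$ and
\begin{equation}\label{e-clock}
H(r)=-\frac12\int_{C\cap[0,r]}\Ad(\Gamma(\sigma))a(\sigma)\,d\sigma+\sum_{I_j\subset[0,r]}\big(\Ee(U_j)-1\big).
\end{equation}
The integrand is determined by $u$, as one sees by diagonalizing $a$, and $U_j=u(r)\Delta_j$ on $I_j$.

\begin{Lemma}\label{l-move}
If the intervals $I_j$ in (\ref{e-clock}) are moved within their blocks, remaining disjoint, then $N(r)$ is unchanged at every $r$ that is not interior to a block.
\end{Lemma}
\begin{proof}
On a block with line $L$, all increments of $H$ are power series in $u_L$, so they commute. The factor contributed by the block is $\exp(-\tau u_L^2/2)\prod\Ee(x_ju_L)$, where $x_jv$ are its jumps and $\tau+\sum x_j^2$ is its length. This proves the claim for changes in finitely many blocks. The general case follows by a limit, since the variation of $H$ over a block is bounded by a constant times its length.
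\end{proof}

\subsection{The uniqueness theorem}

\begin{Theorem}[\textbf{Uniqueness for the It\^o signature}]\label{t-unique}
Two It\^o paths $X$ and $X'$ satisfy $I(X)=I(X')$ if and only if
\begin{enumerate}
\item[(i)] their geometric signatures agree: $\Gamma_1=\Gamma'_1$;
\item[(ii)] their developed brackets agree: $T=T'$ and $u=u'$ almost everywhere;
\item[(iii)] every block carries the same jumps, with multiplicity, for $X$ as for $X'$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Conditions (ii) and (iii) give $N_1=N_1'$ by Lemma \ref{l-move}, and then (i) gives $I(X)=I(X')$.

For the converse we use the results of Sections \ref{s-random} and \ref{s-drift}. We have $\pi_1N_K=0$ and $\pi_2N_K=-\frac12\int_Kd[X]$. Therefore
\begin{equation}\label{e-mass}
|\pi_1A|^2-2\tr\pi_2A=\rho(K)\qquad\text{whenever }A=N_Kg,\ g\in\Gg .
\end{equation}
In particular $I(X)=I(X')$ implies $T=T'$. Proposition \ref{p-blocks} gives (iii), and Proposition \ref{p-drift} gives (i) and (ii).
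\end{proof}

For semimartingales, (i) says that the It\^o signature always determines the Stratonovich signature. The usual conversion formula does not give this, because it involves iterated integrals against the bracket.

\section{Recovery of the signal}\label{s-recover}

Where the bracket has rank one, condition (ii) places $\Gamma(r)$ only on a line. Our second main result removes this ambiguity outside the blocks.

\begin{Theorem}[\textbf{Recovery of the signal}]\label{t-recover}
\leavevmode
\begin{enumerate}
\item[(a)] If $I(X)=I(X')$, then $\Gamma(r)=\Gamma'(r)$ for every $r\in[0,T)$ that lies in no block.
\item[(b)] Let $X$ be a c\`adl\`ag semimartingale with $X_0=0$. Suppose that almost surely there is no nonempty open time interval on which $[X]$ is constant or $X$ stays on an affine line. Then the time-changed process
\[
Y_r=X_{\kappa(r)},\qquad \kappa(r)=\inf\{t:\tr[X]_t>r\}\wedge1,
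\]
is almost surely a measurable function of $I(X)$. If, in addition, $\tr[X]^c$ is deterministic and strictly increasing, then $I(X)$ and $(X_t)_{t\le1}$ generate the same completed $\sigma$-field.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) By (ii), for almost every $r$ the element $\Gamma(r)^{-1}\Gamma'(r)$ commutes with the range of $a(r)$. By (\ref{e-central}) it equals $e^{D(r)}$, where $D(r)\in V$ is parallel to every vector in that range. Since $\Gamma(\cdot)$ and $\Gamma'(\cdot)$ are right-continuous, $\Gamma(r)^{-1}\Gamma'(r)$ is the exponential of a vector $D(r)$ for every $r$.

Suppose that $D(r)\ne0$. Let $L$ be the line through $\Gamma(r)$ and $\Gamma'(r)$, with direction $v$. For $\sigma$ in a right neighbourhood of $r$ we have $P_L(\Gamma(\sigma))\ne P_L(\Gamma'(\sigma))$. The arc $[\Gamma(\sigma),\Gamma'(\sigma)]$ is thus a straight segment crossing $L$, so it lies in $L$. For almost every such $\sigma$ it follows that $\Gamma(\sigma)\in L$ and $a(\sigma)=v\otimes v$. Hence $r$ lies in a block.

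(b) Consider a sample path with the stated property. A block other than a single $I_j$ would contain the clock image of an open time interval. Since $\tr[X]$ is strictly increasing, $X$ would lie on an affine line at a dense set of times in that interval, and so throughout it. Thus the blocks are exactly the $I_j$.

The values of $\tr[X]_t$, $t<1$, are exactly the points of $C$, and $Y_r=\pi_1\Gamma(r)$ there. For $r\ge T$ we have $Y_r=\pi_1I(X)$. On $I_j$ the process $Y$ equals its value at the right endpoint of $I_j$, which lies in $C\cup\{T\}$. By (a) and Theorem \ref{t-unique}, two such sample paths with the same It\^o signature have the same $C$ and the same $Y$.

Apply this to two copies of $(X,[X],\Gamma)$ that are conditionally independent given $I(X)$. We find that $Y$ and the function $r\mapsto|C\cap[0,r]|$ are measurable with respect to $I(X)$, up to null sets. Under the last hypothesis, $X_t=Y_r$ for the largest $r\le T$ with $|C\cap[0,r]|=\tr[X]_t^c$.
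\end{proof}

\begin{Example}
Brownian motion in dimension $d\ge2$ is determined, with its parameterization, by its iterated It\^o integrals at time $1$. This is the It\^o form of the theorem of Le Jan and Qian \cite{LQ}. The same holds for every L\'evy process whose Gaussian part has rank at least two.
\end{Example}

\begin{Example}
Let $X_t=(\cos W_t-1,\sin W_t)$, where $W$ is a real Brownian motion. The Stratonovich signature of $X$ depends only on $W_1$. By Theorem \ref{t-recover}, the It\^o signature determines the whole trajectory, although the bracket has rank one at all times.
\end{Example}

It remains to prove the two propositions used for Theorem \ref{t-unique}.

\section{Randomization and the position of the jumps}\label{s-random}

The aim of this section is to prove the following.

\begin{Proposition}\label{p-blocks}
Suppose that $I(X)=I(X')$. Then the blocks which carry at least one jump are the same intervals for $X$ and $X'$. Each such block $[b,c)$ carries the same jumps for both paths. Its lines $L,L'$ have a common direction $v$, and
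\begin{equation}\label{e-gen}
\Ad(N(b))u_L=\Ad(N'(b))u_{L'} .
\end{equation}
\end{Proposition}

We first construct the random path and prove three lemmas about it. Let $W$ be a continuous centred Gaussian process with independent increments and covariance $Q$. Let $\eta_j+1$ be exponential variables of mean one, independent of each other and of $W$. Then
\[
Z_t=W_t+\sum_{t_j\le t}\eta_j\Delta_j
\]
is a martingale with independent increments, covariance $[X]$ and moments of all orders. Let $\tN$ solve the Marcus equation driven by the Lie series $\int\Ad(\Gamma)\,dZ$, namely
\begin{equation}\label{e-tN}
d\tN=\tN_-\,d\widetilde H,\qquad
\widetilde H_t=\int_0^t\Ad(\Gamma_s)\big(dZ_s+\tfrac12dQ_s\big)+\sum_{t_j\le t}\big(e^{\eta_jU_j}-1-\eta_jU_j\big),
\end{equation}
with $\tN_0=1$. The series $\tN_K$ are group-like, and they are independent for disjoint intervals. Set $\tG_t=\tN_t\Gamma_t$, so that $\tG_{t_j}=\tG_{t_j-}e^{\eta_j\Delta_j}$.

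\begin{Lemma}\label{l-law}
\leavevmode
\begin{enumerate}
\item[(a)] With its jumps joined by straight segments, $\tG$ is almost surely the signature path of a $p'$-rough path, for every $p'>p$. All moments of $\tN_K^{\pm1}$ are bounded uniformly in $K$.
\item[(b)] $\EE\,\tN_K^{-1}=N_K^{-1}$. In particular $\EE\,\tG_1^{-1}=I(X)^{-1}$.
\item[(c)] The law of $\tG_1$ depends only on $I(X)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Put $\omega(s,t)=\|\bx\|^p_{p\textup{-var};[s,t]}+\rho(s,t]$. For fixed $s$, the process $G_t=\Ad(\Gamma_s^{-1})\tN_{(s,t]}$ solves (\ref{e-tN}) from time $s$, with $\Gamma$ replaced by $\Gamma_s^{-1}\Gamma$. The part of $\Ad(\Gamma_s^{-1}\Gamma_t)$ that raises degree by $i$ is $O(\omega(s,t)^{i/p})$. For predictable $F$ and $q\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\[
\Big\|\int_s^tF\,dZ\Big\|_{L^q}\le C_q\Big(\int_{(s,t]}\|F\|^2_{L^q}\,d\rho\Big)^{1/2},
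\]
since $\eta_j$ is independent of $F_{t_j}$. The terms of (\ref{e-tN}) of order $l\ge2$ in the noise, with $dQ$ counted as order two, have total size $O(\rho(s,t]^{l/2})$ in $L^q$. As $p\ge2$, induction on $k$ yields $\|\pi_kG_t\|_{L^q}\le C_{k,q}\,\omega(s,t)^{k/p}$, with constants depending on $X$. This gives the moment bounds, since inversion is linear on group-like series. It also gives the same estimate for $\tG_s^{-1}\tG_t=G_t\Gamma_s^{-1}\Gamma_t$.

Now parameterize by $t+\omega(0,t)$, and traverse the $j$th segment at constant speed in the resulting gap of length $|\Delta_j|^2$. The level $k$ increment over a time $\delta$ is then $O(\delta^{k/p})$ in every $L^q$. By Kolmogorov's criterion \cite[Appendix A]{FV}, every truncation of the path is $1/p'$-H\"older in the homogeneous norm. Uniqueness of the Lyons extension shows that it is a signature path.

(b) We have $d\tN^{-1}=d\widehat H\,\tN_-^{-1}$, where $\widehat H$ is $\widetilde H$ with $Z$ replaced by $-Z$. Since $\EE\,e^{-\eta_jz}=\Ee(z)^{-1}$, the process $\widehat H$ has independent increments with mean
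\[
\frac12\int_0^t\Ad(\Gamma_s)\,dQ_s+\sum_{t_j\le t}\big(\Ee(U_j)^{-1}-1\big).
\]
Thus $\EE\,\tN^{-1}$ solves the same linear equation as $N^{-1}$. This holds on any interval $K$.

(c) Let $M$ be as in Theorem \ref{t-CL}. By (a), $\tN^{-1}=\Gamma\tG^{-1}$ is almost surely c\`adl\`ag in each norm $\|\cdot\|_R$. By dominated convergence for stochastic integrals, we may apply $M$ to its equation. The matrices $M(\tN_t^{-1})$ are unitary, hence bounded. The matrices $M(U_j)$ are anti-Hermitian, so $\EE\,e^{-\eta_jM(U_j)}=\Ee(M(U_j))^{-1}$. The argument for (b) now gives $\EE\,M(\tG_1^{-1})=M(I(X))^{-1}$, and Theorem \ref{t-CL} applies.
\end{proof}

From now on $p$ is large enough for $\Gg$ to contain the randomized paths of both $X$ and $X'$. Let $L$ be a line with direction $v$. We say that a time interval $K\subset[0,1]$ \emph{lies along} $L$ if $\Gamma_t\in L$ and $a_t=v\otimes v$ for $\rho$-almost every $t\in K$. Write $Z_K=\int_KdZ$.

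\begin{Lemma}\label{l-atom}
If $K$ lies along $L$, then $\tN_K=\exp((v\cdot Z_K)u_L)$, and this element maps $L$ to itself. Otherwise the laws of the random lines $\tN_KL$ and $\tN_K^{-1}L$ have no atoms.
\end{Lemma}
\begin{proof}
The first statement follows from (\ref{e-tN}), all of whose terms commute. In the second case, (\ref{e-central}) shows that there is a least $k$ such that, for a set of $t\in K$ of positive $\rho$-measure,
\[
\pi_k[\Ad(\Gamma_t)y,u_L]\ne0\quad\text{for some $y$ in the range of }a_t .
\]
Modulo $\Oo_{k+1}$ these commutators are central. The equation for $\Ad(\tN^{-1})u_L$ therefore integrates explicitly, and
\[
\Ad(\tN_K^{\pm1})u_L=u_L\pm\int_K\pi_k[\Ad(\Gamma_t)\,dZ_t,u_L]\pmod{\Oo_{k+1}} .
\]
Some coordinate of the integral has positive variance. It is a sum of independent multiples of Gaussian and centred exponential variables, so it has no atoms.
\end{proof}

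A \emph{stretch} is a pair $(J,L)$, where $J$ is a nonempty maximal time interval lying along $L$. The stretches with $\rho(J)>0$ correspond to the blocks through the clock, and we identify the two. Given a stretch with endpoints $t_-\le t_+$ and direction $v$, define $g_\pm\in L$, $m_J\in\RR$, a random length and a random line by
\[
g_\pm=P_L(\Gamma_{t_\pm}),\qquad g_+=g_-e^{m_Jv},\qquad
\ell_J=m_J+v\cdot Z_J,\qquad \tL_J=\tN_{<J}L .
\]

\begin{Lemma}\label{l-lines}
\leavevmode
\begin{enumerate}
\item[(a)] For each stretch, almost surely, the projections of $1$ and $\tG_1$ onto $\tL_J$ are $\tN_{<J}\,g_-$ and $\tN_{<J}\,g_-e^{\ell_Jv}$.
\item[(b)] There is a deterministic countable family of stretches such that, almost surely, every line crossed by $[1,\tG_1]$ is $\tL_J$ for one of them.
\item[(c)] Distinct blocks almost surely have distinct lines $\tL_J$.
\end{enumerate}
\end{Lemma}
\begin{proof}
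(a) We have $\tG_1=\tN_{<J}\tN_J\tN_{>J}\Gamma_1$. By Lemma \ref{l-atom}, the two claims amount to
\[
P_L(\tN_{<J}^{-1})=g_-,\qquad P_L(\tN_{>J}\Gamma_1)=g_+ .
\]
Consider the second. It is trivial if no time follows $J$. Otherwise take $t$ after $J$, and let $K$ consist of the times after $J$ up to and including $t$. By maximality, $K$ does not lie along $L$. The line $\tN_K^{-1}L$ has an atomless law and is independent of the arc $[\Gamma_t,\tN_{(t,1]}\Gamma_1]$, so almost surely that arc does not cross it. Hence
\[
P_L(\tN_{>J}\Gamma_1)=P_L(\tN_K\Gamma_t).
\]
If $t_+\in J$, let $t\downarrow t_+$ along a sequence. Then $\tN_K\Gamma_t\to\Gamma_{t_+}$ along a signature path, and the claim follows. If $t_+\notin J$, take $t=t_+$. Then $t$ is a jump time, and $\tN_K\Gamma_t$ is joined to $\Gamma_t$ by a segment of a line other than $L$. The two points have the same projection, and the claim follows again.

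The first claim is symmetric. For $t$ before $J$, let $K$ run from $t$, included, up to $J$. The line $\tN_KL$ is almost surely not crossed by the independent arc $[\tN_{[0,t)}^{-1},\Gamma_t]$. Thus $P_L(\tN_{<J}^{-1})=P_L(\tN_K^{-1}\Gamma_t)$, and we let $t\uparrow t_-$ or take $t=t_-$.

(b) Fix a countable dense set $S$ of times other than the $t_j$. For $s\in S$, the arcs
\[
[\tN_s^{-1},\Gamma_s]\qquad\text{and}\qquad[\Gamma_s,\tN_{(s,1]}\Gamma_1]
\]
are independent. List measurably the lines crossed by each. Almost surely, two independent variables can agree only at an atom of their laws. So there is a deterministic countable set $\mathcal L_s$ which almost surely contains every line crossed by both arcs. Our family consists of all blocks, together with the stretches $(J,L)$ for which $s\in J$ and $L\in\mathcal L_s$ for some $s\in S$.

Suppose that $[1,\tG_1]$ crosses a line $\Lambda$. If $\Lambda$ contains one of the segments $[\tG_{t_j-},\tG_{t_j}]$, it is the line of the block carrying $\Delta_j$. If not, $t\mapsto P_\Lambda(\tG_t)$ is continuous and has distinct end values. At some $s\in S$ it differs from both, so $\Lambda$ is crossed by $[1,\tG_s]$ and by $[\tG_s,\tG_1]$. Then $L=\tN_s^{-1}\Lambda$ belongs to $\mathcal L_s$. For the stretch $(J,L)$ containing $s$, Lemma \ref{l-atom} gives $\Lambda=\tN_sL=\tL_J$.

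(c) Let $(J_1,L_1)$ precede $(J_2,L_2)$, and let $K$ be the possibly empty interval between them. The two random lines agree exactly when $L_1=\tN_KL_2$. This has probability zero unless $K$ lies along $L_2$. In that case it would give $L_1=L_2$, with $J_1\cup K\cup J_2$ lying along this line, contrary to maximality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-blocks}]
By Lemma \ref{l-law}(c), we can couple the two randomizations so that $\tG_1=\tG_1'$. For a block, $\ell_J$ has no atoms. For any other stretch it is deterministic. By Lemma \ref{l-lines}, the line of a block of $X$ is almost surely crossed by $[1,\tG_1]$, and so is the line of a stretch in the countable family of $X'$. That stretch must be a block, because the length of the crossing avoids any given countable set. By symmetry, the blocks of $X$ and of $X'$ almost surely produce the same set of lines, each line once.

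This correspondence might depend on the sample point, so we sum over it. Fix a unit vector $v$. A block with direction $v$ splits $\tG_1$ as $\alpha_Je^{\ell_Jv}\beta_J$, where
\[
\alpha_J=\tN_{<J}\,g_-,\qquad \beta_J=g_+^{-1}\tN_{>J}\Gamma_1 .
\]
By Lemma \ref{l-lines}(a), the triple $(\alpha_J,\ell_J,\beta_J)$ is determined by $\tG_1$, $\tL_J$ and $v$. Hence, for an even integer $n_0\ge p$ and imaginary $z$, the sum
\begin{equation}\label{e-sum}
\sum_J\ell_J^{\,n_0}e^{-z\ell_J}\ \alpha_J^{-1}\boxtimes\beta_J^{-1}
\end{equation}
over blocks with direction $v$ is the same for both paths. Here $\boxtimes$ is the tensor product of two copies of $T((V))$.

The sum converges absolutely in $L^1$. Indeed, $\Gamma$ visits the line of each block, so the points $g_\pm$ lie on the compact trace of $\Gamma$. The moments of $\alpha_J^{-1}$ and $\beta_J^{-1}$ are therefore uniformly bounded. The crossings are non-overlapping pieces of a path of finite $p$-variation, so $\sum|\ell_J|^p<\infty$ almost surely. Since also $\sum(v\cdot Z_J)^2<\infty$, we get $\sum|m_J|^p<\infty$. Finally, $\EE\,\ell_J^{\,n_0}=O(|m_J|^p+\rho(J))$, and the three members of the triple are independent.

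Write $x_jv$ for the jumps in $J$, put $\tau_J=\rho(J)-\sum x_j^2$, and set
\[
A_J=N_{<J}\,g_-,\qquad B_J=g_+^{-1}N_{>J}\Gamma_1,\qquad
\Phi_J(z)=e^{m_Jz-\tau_Jz^2/2}\prod_{t_j\in J}\Ee(x_jz).
\]
Then
\begin{equation}\label{e-split}
I(X)=A_J\,\Phi_J(v)\,B_J .
\end{equation}
We have $\EE\,e^{-z\ell_J}=1/\Phi_J(z)$. By Lemma \ref{l-law}(b), the expectation of (\ref{e-sum}) is
\[
\sum_J(1/\Phi_J)^{(n_0)}(z)\ A_J^{-1}\boxtimes B_J^{-1}.
\]
On any disc, all but finitely many terms are holomorphic and $O(|m_J|^p+\rho(J))$. The series thus continues meromorphically to the plane, and the continuation is the same for $X$ and $X'$.

Fix $x\ne0$. Let $J_1,\dots,J_n$ be the finitely many blocks of $X$ that carry a jump equal to $xv$, in chronological order, and write $A_i$ for $A_{J_i}$, and so on. Comparing principal parts at $z=-1/x$ gives
\begin{equation}\label{e-finite}
\sum_{i=1}^n\psi_i(z)\,A_i^{-1}\boxtimes B_i^{-1}=\sum_{i=1}^{n'}\psi_i'(z)\,(A_i')^{-1}\boxtimes(B_i')^{-1},
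\end{equation}
with nonzero rational functions $\psi_i$ and $\psi_i'$.

Let $f_i(z)$ be the image of $A_i^{-1}$ under the algebra homomorphism sending $y\in V$ to $(v\cdot y)z$. Both $1/f_i$ and $f_i/f_{i+1}$ have the form (\ref{e-LP}), and the latter contains a factor $1+xz$. Consequently the order of the pole of $f_i$ at $-1/x$ increases strictly with $i$, and on the imaginary axis
\[
|f_{i+1}(z)/f_i(z)|\le|1+xz|^{-1}\longrightarrow0\qquad\text{as }|z|\to\infty .
\]
In particular the $A_i^{-1}$ are linearly independent. The same statements hold for the $B_i^{-1}$ in reverse order, and for $X'$. Contracting (\ref{e-finite}) in its second factor shows that the $A_i^{-1}$ and the $(A_i')^{-1}$ span the same space. Thus $n=n'$ and
\[
(A'_i)^{-1}=\sum_kc_{ik}A_k^{-1}.
\]
The largest $k$ with $c_{ik}\ne0$ determines the order of the pole of $f_i'$. The smallest determines its decay on the imaginary axis. Both indices therefore increase strictly with $i$, so both equal $i$. Comparing constant terms gives $A_i=A'_i$. In the same way $B_i=B_i'$, and then $\Phi_i=\Phi_i'$ by (\ref{e-split}).

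The function $\Phi_i$ determines the jumps and the length of the block. By (\ref{e-mass}), $A_i$ determines its left endpoint $b$. Finally $\Ad(A_i)v=\Ad(N(b))u_L$, which gives (\ref{e-gen}). As $v$ and $x$ were arbitrary, the proof is complete.
\end{proof}

\section{Large drift asymptotics}\label{s-drift}

This section treats the continuous part of the bracket.

\begin{Proposition}\label{p-drift}
If $I(X)=I(X')$, then $u=u'$ almost everywhere and $\Gamma_1=\Gamma_1'$.
\end{Proposition}

The proof rests on the following injectivity lemma. For $h\in V$ put
\[
q(r)=\int_{C\cap[0,r]}a(\sigma)\,d\sigma,\qquad \gamma(r)=q(r)h,\qquad \tau(r)=h\cdot q(r)h,
\]
and let $F_{r,\sigma}$ be the ordinary signature of the Lipschitz path $\gamma$ over $[r,\sigma]$.

\begin{Lemma}\label{l-insert}
Suppose that $h\cdot a(r)h>0$ almost everywhere. Let $w:C\to V^{\otimes k}$ be bounded and measurable, with $\langle w,h^{\otimes k}\rangle=0$. If
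\begin{equation}\label{e-insert}
\int_CF_{0,r}\,w(r)\,F_{r,T}\,dr=0,
\end{equation}
then $w=0$ almost everywhere.
\end{Lemma}
\begin{proof}
Let $w_{i,j}$ be $w$ with its first $i$ and last $j$ slots contracted against $h$. We show by induction on $m=k-i-j$ that $w_{i,j}=0$ almost everywhere. The case $m=0$ is the hypothesis, and the case $m=k$ is the conclusion.

Take the component of (\ref{e-insert}) of degree $n_1+m+n_2$. Contract its first $n_1$ and last $n_2$ slots against $h$, leaving a window of $m$ free slots. A term in which $w$ covers fewer than $m$ slots of the window vanishes by induction. In the remaining terms both factors $F$ are fully contracted, and $\langle\pi_nF_{r,\sigma},h^{\otimes n}\rangle=(\tau(\sigma)-\tau(r))^n/n!$. Multiplying by $\alpha^{n_1}\beta^{n_2}$ and summing, we obtain
\[
\sum_{i+j=k-m}\alpha^i\beta^j\int_Ce^{(\alpha-\beta)\tau(r)}w_{i,j}(r)\,dr=0\qquad(\alpha,\beta\in\RR).
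\]
Fix $\xi=\alpha-\beta\ne0$. The polynomials $(\beta+\xi)^i\beta^j$ with $i+j=k-m$ are linearly independent, so every integral vanishes. Since $\xi$ is arbitrary, the image under $\tau$ of the measure $1_Cw_{i,j}\,dr$ is zero. The function $\tau$ is nondecreasing and its level sets meet $C$ in null sets. Hence $w_{i,j}=0$ almost everywhere on $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-drift}]
We have $T=T'$ by (\ref{e-mass}). By Proposition \ref{p-blocks} and Lemma \ref{l-move}, we may rearrange equation (\ref{e-clock}) for $X'$ so that $\Delta_j'=\Delta_j$ and $I'_j=I_j$ for all $j$. Then $C'=C$, we have $a=a'$ off $C$, and (\ref{e-gen}) still holds.

\emph{Step 1: the shift.} Fix $h\in V$ and an imaginary $\lambda$. The substitution $y\mapsto y+\lambda\,h\cdot y$, for $y\in V$, defines a continuous homomorphism of the complexified algebra of entire series. It sends $g\in\Gg$ to $e^{\lambda h\cdot\pi_1g}g$, because $g$ is group-like. It therefore sends $\Ad(g)y$ to $\Ad(g)y+\lambda\,h\cdot y$.

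Apply it to $N(r)$ and divide by the scalar part of the result, which is nonzero for imaginary $\lambda$. The quotient $N_\lambda$ solves $dN_\lambda=N_\lambda(r-)\,dH_\lambda$. On $C$,
\begin{equation}\label{e-Hc}
dH_\lambda=-\Big(\lambda\,u(r)h+\frac12\Ad(\Gamma(r))a(r)\Big)dr,
\end{equation}
and with $x_j=h\cdot\Delta_j$ the $j$th jump of $H_\lambda$ is
\begin{equation}\label{e-Hj}
\frac{\Ee(U_j+\lambda x_j)}{\Ee(\lambda x_j)}-1=\Ee(U_j)-1-\frac{\lambda x_j}{1+\lambda x_j}\,U_je^{-U_j}.
\end{equation}
Since $|\lambda x_j/(1+\lambda x_j)|\le\min(1,|\lambda x_j|)$, dominated convergence shows that these jumps have total size $o(|\lambda|)$ as $|\lambda|\to\infty$. The hypothesis $I(X)=I(X')$ gives
\begin{equation}\label{e-shifted}
N_\lambda(T)\,\Gamma_1=N_\lambda'(T)\,\Gamma'_1 .
\end{equation}
Let $\delta_\lambda$ be the automorphism that multiplies degree $n$ by $(-\lambda)^{-n}$. By (\ref{e-Hc}) and (\ref{e-Hj}), $\delta_\lambda H_\lambda\to\gamma$ in total variation as $|\lambda|\to\infty$. Thus the increments $\delta_\lambda(N_\lambda(r)^{-1}N_\lambda(\sigma))$ converge uniformly to $F_{r,\sigma}$, while $\delta_\lambda\Gamma_1\to1$.

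\emph{Step 2: degree one.} Applying $\delta_\lambda$ to (\ref{e-shifted}) and passing to the limit, we see that $\gamma$ and $\gamma'$ have the same signature. Their integrals of polynomial one-forms therefore agree, and this holds for every $h$. As $\tr a=1$, we have
\[
\operatorname{div}_h\int_0^T\tau^n\,d\gamma=\int_C\tau^n\,dr+2n\int_0^T\tau^{n-1}\,\gamma\cdot d\gamma .
\]
Since $\tau=h\cdot\gamma$, the first and last integrals are the same for both paths. Hence $\tau$ and $\tau'$ have the same distribution under Lebesgue measure on $C$. Both are continuous nondecreasing functions of $|C\cap[0,r]|$, so they are equal. Varying $h$ gives $q=q'$. Thus $a=a'$, or equivalently $u-u'$ takes values in $\Oo_2$, almost everywhere.

\emph{Step 3: higher degrees.} Suppose that $u-u'$ takes values in $\Oo_k$ almost everywhere, where $k\ge2$. Every term of (\ref{e-clock}) is at least quadratic in the values of $u$. So $H-H'$ and $N-N'$ take values in $\Oo_{k+1}$, and $I(X)=I(X')$ then gives $\Gamma_1-\Gamma_1'\in\Oo_{k+1}$. By (\ref{e-gen}), $u-u'$ takes values in $\Oo_{k+1}$ on every block that carries a jump. In particular $U_j-U'_j\in\Oo_{k+1}$.

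Put $w(r)=\pi_k\big(u(r)h-u'(r)h\big)$. The difference $H_\lambda-H_\lambda'$ vanishes in degrees below $k$, has differential $-\lambda1_Cw\,dr$ in degree $k$, and has total variation $O(|\lambda|)$ in each higher degree. Therefore
\[
(-\lambda)^{k-1}\delta_\lambda\,d(H_\lambda-H'_\lambda)\to1_Cw\,dr\ \text{ in total variation},\qquad
(-\lambda)^{k-1}\delta_\lambda(\Gamma_1-\Gamma_1')\to0 .
\]
By Duhamel's formula, (\ref{e-shifted}) can be written as
\[
\Big(\int_{(0,T]}N_\lambda(r-)\,d(H_\lambda-H'_\lambda)(r)\,N'_\lambda(r)^{-1}N'_\lambda(T)\Big)\Gamma_1+N'_\lambda(T)(\Gamma_1-\Gamma_1')=0 .
\]
Apply $(-\lambda)^{k-1}\delta_\lambda$ and let $|\lambda|\to\infty$. Since $\gamma=\gamma'$, the limit is (\ref{e-insert}).

The tensor $w(r)$ is a Lie polynomial of degree at least two, so $\langle w,h^{\otimes k}\rangle=0$. By Fubini's theorem, almost every $h$ satisfies $h\cdot a(r)h>0$ for almost every $r$. For these $h$, Lemma \ref{l-insert} gives $w=0$ on $C$. They span $V$, so $u-u'$ takes values in $\Oo_{k+1}$ almost everywhere.

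By induction $u=u'$ almost everywhere. Then $N_1=N'_1$, and so $\Gamma_1=\Gamma'_1$.
\end{proof}

\begin{Remark}
We have used the positivity of the bracket twice: to construct $W$, and to make $\tau$ monotone. By Proposition \ref{p-closure}, positivity is automatic for the limits of streams considered here. It fails for general non-geometric rough paths, whose bracket may decrease or have infinite variation. Our method does not determine the kernel of the signature on that larger class. Nor does it give a rate for reconstructing a signal from finitely many levels of its It\^o signature.
\end{Remark}

\end{document}
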